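\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\slc}{\mathfrak{sl}(2,\C)}
\newcommand{\Area}{\mathcal A}
\newcommand{\Vol}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Holonomy and the moduli of symmetric CMC surfaces]{Holonomy and the moduli of symmetric surfaces of constant mean curvature}
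\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed surfaces of constant mean curvature and genus at least two, in the $3$-sphere or a flat quotient of $\R^3$, whose quotient by a group of symmetries is a sphere with four cone points or a torus with one. We show that their equivariant moduli space has dimension at most one, and that they are rigid once the mean curvature and the enclosed volume are fixed; no non-degeneracy is assumed. The proof combines a formula for the symplectic pairing along the associated family of flat connections with the asymptotics of its holonomy. As applications we obtain isolation for all but countably many values of the mean curvature, and a finiteness theorem for embedded minimal surfaces.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Results}
An immersion of a closed oriented surface into an oriented Riemannian $3$-manifold has \emph{constant mean curvature} (CMC) $H$ precisely when it is a critical point of
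$$\Area+2H\,\Vol,$$
where $\Area$ is the area and $\Vol$ is the enclosed volume, counted so as to increase in the direction of the unit normal.

For tori in space forms, the theory of U.~Pinkall and I.~Sterling \cite{PS}, N.~J.~Hitchin \cite{Hi1} and A.~I.~Bobenko \cite{Bo} describes all solutions. They can be very flexible: there are families of non-congruent tori, with arbitrarily many parameters, on which both $H$ and $\Vol$ are constant \cite{EKT}. In higher genus much less is known. Whether closed CMC surfaces are isolated for fixed $H$ is a basic open question; see L.~Heller and F.~Pedit \cite[\S5]{HP}. By the compactness theorem of H.~I.~Choi and R.~Schoen \cite{CS}, isolation would imply that $S^3$ contains only finitely many embedded minimal surfaces of each genus, up to congruence.

Most work on integrable systems in higher genus concerns surfaces whose quotient by a symmetry group $G$ is a sphere with four cone points. We say that these, and the surfaces whose quotient is a torus with one cone point, are of \emph{quadrilateral type} (\S\ref{subsec:sym}). They include the minimal surfaces $\xi_{m,l}$ of H.~B.~Lawson \cite{La} and those of H.~Karcher, Pinkall and Sterling \cite{KPS}, as well as doubly and triply periodic CMC surfaces in $\R^3$; see \cite{BHS}. One-parameter families of such surfaces have been found numerically \cite{HHS2} and constructed for large genus \cite{HHT1}, and a flow towards them starting at tori was set up in \cite{HHS1}. For the surfaces $\xi_{g,1}$, N.~Kapouleas and D.~Wiygul \cite{KW} showed that all Jacobi fields come from Killing fields. In general, however, the Jacobi operator may be degenerate, and to our knowledge it has remained open whether the moduli space of surfaces with a given symmetry of this type has dimension at most one. We settle this problem. Our results hold for all immersed surfaces of quadrilateral type and genus at least two in $S^3$ and, for $H\neq0$, in the quotients of $\R^3$ by discrete groups of translations.

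(i) We prove that \emph{a $G$-equivariant deformation which preserves the mean curvature and the enclosed volume consists of congruent surfaces} (Theorem \ref{th:rigid}).

(ii) We deduce that \emph{a family of pairwise non-congruent $G$-equivariant CMC surfaces has at most one parameter}. This is sharp by \cite{HHT1}. Moreover, \emph{for all but countably many $H$, every $G$-equivariant surface of mean curvature $H$ is isolated among such surfaces}, up to congruence (Theorem \ref{th:moduli}).

(iii) We show that \emph{$S^3$ contains only finitely many congruence classes of embedded minimal surfaces of quadrilateral type with given genus and enclosed volume}; in particular, only finitely many classes in each genus contain a great circle (Theorem \ref{th:finite}).

We do not settle the general isolation question. Our theorems say nothing about deformations which break the symmetry, and we cannot show that the countable set in (ii) avoids $H=0$; this is why the volume appears in (iii).

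The method is as follows. The holonomy of the associated family of flat connections traces out a curve in a character variety. A deformation which fixes $H$ and $\Vol$ moves this curve in a direction symplectically orthogonal to its tangent (Proposition \ref{pr:pairing}). For quadrilateral type the character variety is a surface, so the curve can only slide along itself. Its asymptotics then show that it does not move at all (Proposition \ref{pr:slide}), and a cone point prevents the surface from moving while its holonomy stays fixed (Proposition \ref{pr:isospectral}).

\subsection{Background}\label{subsec:background}
We recall the associated family; see \cite{Hi1,Bo,HHS1,HHT2} for more details. \emph{From now on, $\Sigma$ is a closed connected oriented surface of genus $g\geq2$.} We give $\su$ the inner product $\langle x,y\rangle=-\frac12\tr xy$, and orient it so that $[x,y]=2\,x\times y$. The target $N$ is either the unit sphere $S^3=\SU(2)$, in which case we put $s=1$, or $\su/\Lambda$ for a discrete (possibly trivial) subgroup $\Lambda$, in which case we put $s=0$. In the flat case we always assume that $H\neq0$ and that the periods of our immersions generate $\Lambda$. Two immersions are \emph{congruent} if they differ by an isometry of $N$ and a diffeomorphism of $\Sigma$.

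Let $f:\Sigma\to N$ be an immersion with constant mean curvature $H$. Put $\omega=f^{-1}df$ if $s=1$ and $\omega=df$ if $s=0$, and write $\omega=\omega'+\omega''$ for its type decomposition in the induced conformal structure. Let $\nu:\Sigma\to\su$ be the unit normal and $da$ the area form, and set
$$k=\tfrac12(s+\ii H)\neq0,\qquad \Xi=[\omega'\wedge\omega'']=2\nu\,da .$$
The Maurer--Cartan equation reads $d\omega=-s\,\Xi$, and the mean curvature equation reads $d(\omega'-\omega'')=\ii H\,\Xi$. Equivalently,
\begin{equation}\label{structure}
d\omega'=-\bar k\,\Xi,\qquad d\omega''=-k\,\Xi .
\end{equation}
With $\Phi=k\omega'$ and $\Psi=\bar k\omega''=-\Phi^*$, it follows that the connections
\begin{equation}\label{family}
\nabla^\la=d+A_\la,\qquad A_\la=(1-\la^{-1})\Phi+(1-\la)\Psi\qquad(\la\in\C^*)
\end{equation}
are flat. Note that $A_1=0$ and $A_{1/\bar\la}=-A_\la^*$. We also write $\nabla^\la\xi=d\xi+[A_\la,\xi]$ for the induced connection on $\slc$-valued functions.

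Since $f$ is a conformal immersion, \emph{$\Phi$ is nilpotent and nowhere zero}. Given a local complex coordinate $z$, there is therefore a special unitary frame, unique up to sign, in which $\Phi=\left(\begin{smallmatrix}0&r\\0&0\end{smallmatrix}\right)dz$ with $r>0$. In this frame
\begin{equation}\label{frame}
\nabla^\la=d+\begin{pmatrix}a&-\la^{-1}r\\-Q/r&-a\end{pmatrix}dz
+\begin{pmatrix}-\bar a&\bar Q/r\\ \la r&\bar a\end{pmatrix}d\bar z,
\end{equation}
where $a=\frac12(\log r)_z$, and $Q\,dz^2$ is a holomorphic quadratic differential on $\Sigma$, a non-zero constant multiple of the Hopf differential. It is not identically zero, since a closed totally umbilic surface with $k\neq0$ is a sphere.

For a smooth family of immersions $f_t$, with $t$ in an interval, a dot denotes $\pa/\pa t$. Put $\eta=f^{-1}\dot f$ if $s=1$ and $\eta=\dot f$ if $s=0$. Then
\begin{equation}\label{variation}
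\dot\omega=d\eta+s[\omega,\eta],\qquad \dot\Vol=\int_\Sigma\langle\eta,\nu\rangle\,da .
\end{equation}
The second formula defines $\Vol$, up to an additive constant, near any immersion. If each $f_t$ has constant mean curvature $H=H(t)$, then
\begin{equation}\label{first}
\dot\Area=-2H\,\dot\Vol .
\end{equation}

\subsection{The holonomy curve}\label{subsec:holonomy}
Fix $p\in\Sigma$, and let $\rho_\la$ be the holonomy of $\nabla^\la$ at $p$. We use three facts about representations of $\pi_1(\Sigma)$ in $\SL(2,\C)$; see \cite[\S1]{CuSh}. There are elements $\gamma_1,\dots,\gamma_m$ such that the trace of any element is a polynomial with integer coefficients in their traces. A representation is reducible if and only if it has trace $2$ on the commutator subgroup. Irreducible representations with the same traces are conjugate.

We call the holomorphic map
$$\chi:\C^*\to\C^m,\qquad \chi(\la)=\bigl(\tr\rho_\la(\gamma_1),\dots,\tr\rho_\la(\gamma_m)\bigr)$$
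the \emph{holonomy curve} of $f$. It satisfies
\begin{equation}\label{reality}
\chi(1)=(2,\dots,2),\qquad \chi(1/\bar\la)=\overline{\chi(\la)} .
\end{equation}

Let $\mathcal H_\la$ be the first de Rham cohomology group of $\nabla^\la$ acting on $\slc$-valued forms. By Poincar\'e duality, the \emph{Atiyah--Bott--Goldman pairing} \cite{Go}
$$\Omega(\alpha,\beta)=\int_\Sigma\tr(\alpha\wedge\beta)$$
is a complex symplectic form on $\mathcal H_\la$. The derivative $\dot A$ of a path of flat connections $\nabla=d+A$ is $\nabla$-closed. Let $F$ be the parallel frame on the universal cover with $F(p)=I$, and let $x\in\slc$. Then
\begin{equation}\label{xi}
\xi=FxF^{-1}-\dot FF^{-1}
\end{equation}
is the solution of $\nabla\xi=\dot A$ with $\xi(p)=x$. It descends to $\Sigma$ if and only if
\begin{equation}\label{descends}
\dot\rho(\gamma)=[\rho(\gamma),x]\quad\text{for all }\gamma\in\pi_1(\Sigma).
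\end{equation}
In particular, \emph{the derivative of each trace is a complex-linear function of the cohomology class of $\dot A$}.

\subsection{Symmetric surfaces}\label{subsec:sym}
Fix a finite group $G$ acting faithfully on $\Sigma$ by orientation-preserving diffeomorphisms, and on $N$ by orientation-preserving isometries. An immersion is \emph{equivariant} if $f\circ\sigma=\sigma\circ f$ for all $\sigma\in G$. Suppose that the orbifold $\Sigma/G$ has genus $h$ and $n$ cone points. We say that $G$, or an equivariant immersion, is of \emph{quadrilateral type} if
\begin{equation}\label{quad}
3h-3+n\leq1 .
\end{equation}
Since $g\geq2$, this forces $n\geq1$. By the Riemann--Hurwitz formula, \eqref{quad} holds whenever $|G|>4(g-1)$. It also holds for $\xi_{m,l}$ with $G=\Z_{m+1}\times\Z_{l+1}$, and for any surface generated by reflecting a quadrilateral in the faces of a tetrahedron as in \cite{KPS,BHS}. In the last case $G$ is the orientation-preserving subgroup of the reflection group, taken modulo translations if $N$ is flat.

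The action on $N$ determines a homomorphism $R:G\to\SO(3)=\operatorname{Aut}\su$ with $\sigma^*\omega=R_\sigma\omega$ for every equivariant $f$. Indeed, $R_\sigma$ is the linear part of $\sigma$ in the flat case, and $R_\sigma=\operatorname{Ad}v$ if $\sigma(x)=uxv^{-1}$ on $S^3$. As $\sigma$ is conformal, $\sigma^*A_\la=R_\sigma A_\la$. Thus $G$ acts on $\slc$-valued forms by $R_\sigma^{-1}\sigma^*$, preserving $\nabla^\la$ and $\Omega$. If $\sigma\neq1$ fixes a point of $\Sigma$, then $R_\sigma$ is a non-trivial rotation about the normal at that point, so \emph{its fixed space in $\slc$ is a line of semisimple elements}.

\begin{lemma}\label{le:dim}
If $f$ is equivariant and $\rho_\la$ is irreducible, then the invariant part $\mathcal H_\la^G$ is a symplectic vector space of dimension $6h-6+2n$.
\end{lemma}

\begin{proof}
Averaging over $G$ shows that $\Omega$ is non-degenerate on $\mathcal H^G_\la$. The cohomology vanishes in degree $0$ by irreducibility, and so in degree $2$ by duality. Triangulate $\Sigma/G$ with the cone points among the vertices, and lift the triangulation to $\Sigma$. Each cone point contributes one dimension to the complex of invariant cochains, and every other simplex contributes three. Hence $-\dim\mathcal H_\la^G=3(2-2h)-2n$.
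\end{proof}

\section{Holonomy, volume, and rigidity}

\subsection{The connections near $\la=0$}
The results of this subsection concern a single CMC immersion $f:\Sigma\to N$ and do not require any symmetry. The last assertion of the first lemma is due to S.~Heller \cite{He1}.

\begin{lemma}\label{le:estimate}
There are constants $c_0,\varepsilon>0$ such that
$$\|\xi\|_{W^{1,2}}\leq c_0\|\nabla^\la\xi\|_{L^2}$$
for all $\xi:\Sigma\to\slc$ and $0<|\la|<\varepsilon$. Further, $\rho_\la$ is irreducible for $\la$ outside a discrete subset of $\C^*$.
\end{lemma}

\begin{proof}
Multiply the $(1,0)$-part of $\nabla^\la$ by $\la$ to obtain the operator
$$D_\la\xi=\bigl(\bar\pa\xi+(1-\la)[\Psi,\xi],\ \la\,\pa\xi+(\la-1)[\Phi,\xi]\bigr).$$
As an operator $W^{1,2}\to L^2$, it is continuous in $\la\in\C$. Suppose that $D_0\xi=0$. The centralizer of a non-zero nilpotent element of $\slc$ is its span, so $\xi=\Phi(X)$ for a vector field $X$ of type $(1,0)$. By \eqref{structure}, $\Phi$ is holomorphic for $\bar\pa+\operatorname{ad}\Psi$. Hence $X$ is holomorphic, and it vanishes because $g\geq2$.

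Thus $D_0$ is injective. Its first component is elliptic, so Rellich's lemma shows that $D_0$ is bounded below. The same then holds uniformly for $D_\la$ with $\la$ small. Since $\|D_\la\xi\|_{L^2}\leq\|\nabla^\la\xi\|_{L^2}$ for $0<|\la|\leq1$, the estimate follows.

The values of $\la$ for which $\rho_\la$ commutes with a non-zero element of $\slc$ form an analytic set. By the estimate it is not all of $\C^*$, so it is discrete. For $\la$ on the unit circle and outside this set, $\rho_\la$ is unitary and therefore irreducible. As reducibility is an analytic condition, the last assertion follows.
\end{proof}

We next need the growth of the holonomy. The argument is the usual WKB analysis, preceded by a shearing transformation which deals with the nilpotency of $\Phi$, cf.\ \cite{Sc}. Suitable loops are supplied by a theorem of H.~Masur \cite{Ma}: \emph{for a non-zero holomorphic quadratic differential on a compact Riemann surface of genus at least two, the directions of the closed geodesics which avoid its zeros are dense}.

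\begin{lemma}\label{le:wkb}
For a dense set of $\theta\in\R$ there are $\gamma\in\pi_1(\Sigma)$ and $Z,c\in\C^*$, with $\arg Z=\theta$, such that for each $\delta>0$,
$$\tr\rho_{\mu^2}(\gamma)=e^{Z/\mu}\bigl(c+o(1)\bigr)\quad\text{as }\mu\to0\text{ with }|\arg(Z/\mu)|\leq\tfrac\pi2-\delta .$$
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed geodesic as in Masur's theorem. Choose a coordinate $z$ along it in which $Q=1$ and $\gamma$ is given by $z=Z\tau$, $0\leq\tau\leq1$. Replacing $z$ by $-z$ replaces $Z$ by $-Z$, so the possible values of $\arg Z$ are dense. Going once round $\gamma$ changes $z$ by a translation. Hence $r$ is periodic, and the frame in \eqref{frame} is periodic up to sign.

Put $\la=\mu^2$ and $\zeta=Z/\mu$, and conjugate \eqref{frame} by $\diag(\mu,1)$. The equation of parallel transport along $\gamma$ becomes
$$\frac{dy}{d\tau}=\zeta\begin{pmatrix}0&r\\1/r&0\end{pmatrix}y+(\text{terms polynomial in }\mu)\,y .$$
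In the periodic eigenbasis $(r,1),(r,-1)$ it takes the form
$$\frac{dY}{d\tau}=\bigl(\zeta\diag(1,-1)+B(\tau,\mu)\bigr)Y,\qquad Y(0)=I,$$
with $B$ polynomial in $\mu$. We have $\tr\rho_\la(\gamma)=\pm\tr Y(1)$, with a sign independent of $\mu$.

The matrix $U=e^{-\zeta\tau}Y$ satisfies $dU/d\tau=(\diag(0,-2\zeta)+B)U$. Since $\re\zeta>0$, Gronwall's inequality bounds $U$ uniformly. Variation of constants in the second row then gives
$$U_{21}=O(1/\re\zeta),\qquad U_{22}=e^{-2\zeta\tau}+O(1/\re\zeta),$$
uniformly in $\tau$. In the given sector $\re\zeta\to\infty$. Hence $U_{22}(1)\to0$, and the equation for $U_{11}$ shows that $U_{11}(1)\to\exp\int_0^1B_{11}(\tau,0)\,d\tau\neq0$.
\end{proof}

\begin{proposition}\label{pr:curve}
The holonomy curve $\chi$ is a proper map. Its image is an irreducible closed analytic curve $C\subset\C^m$ with normalization $\C^*$, and the lift of $\chi$ to the normalization has the form $\la\mapsto c\la^d$, with $c\in\C^*$ and $d$ a non-zero integer.
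\end{proposition}

\begin{proof}
Let $\mu_j\to0$, and pass to a subsequence along which $\arg\mu_j$ converges. Lemma \ref{le:wkb}, with $\theta$ close to the limit, gives $\gamma$ with $\tr\rho_{\mu_j^2}(\gamma)\to\infty$. This trace is a polynomial in $\chi$. Therefore $\chi(\la)\to\infty$ as $\la\to0$, and by \eqref{reality} also as $\la\to\infty$. So $\chi$ is proper, and by Remmert's proper mapping theorem $C$ is an irreducible closed analytic curve.

Let $\widetilde C$ be its normalization, and let $u:\C^*\to\widetilde C$ be the lift of $\chi$, which is again proper. The Riemann surface $\widetilde C$ is non-compact. It is not hyperbolic, since it receives a non-constant holomorphic map from $\C^*$. Hence it is $\C$ or $\C^*$.

Suppose that $\widetilde C=\C$. By \eqref{reality}, complex conjugation preserves $C$, so it lifts to an antiholomorphic involution of $\C$. After an affine change of coordinate this involution is the standard one. Then $\chi$ is real wherever $u$ is real, and so are all traces of the holonomy. By properness $u$ has a pole at $0$, so $u=w^{-d}$ for some $d>0$ and some local coordinate $w$ centred at $0$. Along the arc $w>0$ all traces are real, and the argument of a continuous square root $\mu$ of $\la$ converges as $\la\to0$.

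Choose $\gamma$ in Lemma \ref{le:wkb} so that $\arg(Z/\mu)$ tends to a limit in $(0,\pi/2)$ along this arc. Then $\im(Z/\mu)$ is continuous and tends to infinity, so $e^{Z/\mu}(c+o(1))$ cannot remain real. This contradiction shows that $\widetilde C=\C^*$.

Finally, a proper holomorphic self-map of $\C^*$ extends to a rational function with zeros and poles only at $0$ and $\infty$, and so is a monomial.
\end{proof}

Note that $\chi$ is, in particular, non-constant. By Lemmas \ref{le:dim} and \ref{le:estimate}, the case $(h,n)=(0,3)$ of \eqref{quad} therefore never occurs for a CMC immersion. Only $(0,4)$ and $(1,1)$ remain.

\subsection{The symplectic pairing and the volume}
Hitchin \cite{Hi2} expressed the volume enclosed by a minimal surface in $S^3$ through the holonomy of the Chern--Simons line bundle, whose curvature is a multiple of $\Omega$; for CMC surfaces see L.~Heller, S.~Heller and M.~Traizet \cite{HHT2}. The following formula is an infinitesimal counterpart of those results, valid for each $\la$. A relation of the same kind governs the Whitham deformations of tori, see \cite{KSS}.

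\begin{proposition}\label{pr:pairing}
Let $f_t:\Sigma\to N$ be a smooth family of immersions with the same constant mean curvature $H$. Then, for all $\la\in\C^*$,
$$\Omega\bigl(\dot A_\la,\ \la\,\pa_\la A_\la\bigr)=4|k|^2(1-\la)(k\la^{-1}+\bar k)\,\dot\Vol .$$
\end{proposition}

\begin{proof}
The conformal structure may depend on $t$. We write $\dot\omega'$ and $\dot\omega''$ for the derivatives of the forms $\omega'$ and $\omega''$; these need not be of pure type. Locally $\omega'=M\vartheta$, where $\vartheta$ is a scalar $1$-form, $M$ is a nilpotent matrix, and both are smooth in $t$. Hence
$$\tr(\dot\omega'\wedge\omega')=\tr(\dot MM)\,\vartheta\wedge\vartheta+\tr(M^2)\,\dot\vartheta\wedge\vartheta=0,$$
and likewise $\tr(\dot\omega''\wedge\omega'')=0$. It follows that
$$\Omega(\dot\omega'',\omega')=\Omega(\dot\omega,\omega'),\qquad \Omega(\dot\omega',\omega'')=\Omega(\dot\omega,\omega'').$$
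Now $\dot A_\la=k(1-\la^{-1})\dot\omega'+\bar k(1-\la)\dot\omega''$ and $\la\,\pa_\la A_\la=k\la^{-1}\omega'-\bar k\la\,\omega''$. Therefore
\begin{equation}\label{P}
\Omega(\dot A_\la,\la\,\pa_\la A_\la)=|k|^2(1-\la)\bigl(\la^{-1}\Omega(\dot\omega,\omega')+\Omega(\dot\omega,\omega'')\bigr).
\end{equation}

Put $W=\int_\Sigma\tr(\eta\,\Xi)$, so that $W=-4\dot\Vol$. Stokes' theorem and \eqref{structure} give $\Omega(d\eta,\omega')=\bar kW$ and $\Omega(d\eta,\omega'')=kW$. Invariance of the trace gives $\Omega([\omega,\eta],\omega')=\Omega([\omega,\eta],\omega'')=-W$. Using \eqref{variation} and $k+\bar k=s$, we obtain
$$\Omega(\dot\omega,\omega')=(\bar k-s)W=4k\dot\Vol,\qquad \Omega(\dot\omega,\omega'')=(k-s)W=4\bar k\dot\Vol .$$
Substituting in \eqref{P} proves the formula.
\end{proof}

\subsection{Holonomy curves which slide along themselves}
For a family $f_t$, write $\chi_t$ for the holonomy curve of $f_t$. The next result also requires no symmetry.

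\begin{proposition}\label{pr:slide}
Let $f_t:\Sigma\to N$ be a smooth family of CMC immersions. If $\pa_t\chi$ and $\pa_\la\chi$ are linearly dependent over $\C$ at every $(t,\la)$, then $\chi_t$ is independent of $t$.
\end{proposition}

\begin{proof}
It suffices to work near an arbitrary $t_0$. Since $\chi_{t_0}$ is non-constant, we may assume that its first component $\chi^1$ has $\pa_\la\chi^1\neq0$ at some $\la_0$. Near $(t_0,\la_0)$ we can then write $\chi_t=E(t,\chi^1_t)$, where $E$ is smooth and is holomorphic in its second variable. Linear dependence gives $\pa_t\chi=(\pa_t\chi^1/\pa_\la\chi^1)\,\pa_\la\chi$, and the chain rule then shows that $\pa_tE=0$.

Thus, for $t$ near $t_0$, the images of the $\chi_t$ contain a common holomorphic disc. By Proposition \ref{pr:curve} they are irreducible closed analytic curves, so they all equal one curve $C$. Fix an identification of its normalization with $\C^*$. The lift of $\chi_t$ is then $c(t)\la^{d(t)}$.

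This lift is continuous in $(t,\la)$ wherever $\chi_t(\la)$ is a smooth point of $C$. Hence $d(t)$ is locally constant and $c(t)$ is continuous. By \eqref{reality}, $c(t)$ lies in the fibre of the normalization over $(2,\dots,2)$. This fibre is finite, so $c(t)$ is constant.
\end{proof}

\subsection{Families with fixed holonomy}
S.~Heller showed that a CMC surface of higher genus in $S^3$ is determined by its holonomy up to dressing transformations based at the reducible values of $\la$; see \cite{He2} and \cite[\S1]{HHS1}. We need to know that no continuous family of such transformations preserves a rotational symmetry with a fixed point, and we give a direct proof. Its last step is the comparison of leading coefficients familiar from the theory of polynomial Killing fields \cite{PS}.

\begin{proposition}\label{pr:isospectral}
Suppose that $\Sigma/G$ has at least one cone point. Let $f_t:\Sigma\to N$ be a smooth family of equivariant immersions with the same constant mean curvature and the same holonomy curve. Then the $f_t$ are all congruent.
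\end{proposition}

\begin{proof}
Take the base point $p$ to be fixed by some $\sigma\neq1$ in $G$. Choose a basis of $\C^2$, independent of $t$, in which the fixed line of $R_\sigma$ consists of the diagonal matrices. Whether $\rho_\la$ is reducible depends only on $\chi_t(\la)$. So by Lemma \ref{le:estimate} there is a discrete set $S\subset\C^*$, independent of $t$, outside which $\rho_\la$ is irreducible.

\smallskip
\emph{Step 1: an infinitesimal gauge transformation.} For $\la\notin S$, the representations $\rho_\la$ belonging to the different $f_t$ lie in a single conjugacy class, which is a submanifold of the space of representations. Hence \eqref{descends} holds for some $x$, and there is $\xi_\la:\Sigma\to\slc$ with
\begin{equation}\label{gauge}
\dot A_\la=d\xi_\la+[A_\la,\xi_\la].
\end{equation}
By irreducibility $\xi_\la$ is unique. It is therefore $G$-invariant, and satisfies $\xi_{1/\bar\la}=-\xi_\la^*$. Invariance under $\sigma$ gives $\xi_\la(p)=\kappa\diag(1,-1)$ for some scalar $\kappa=\kappa(t,\la)$.

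\smallskip
\emph{Step 2: $\xi_\la$ extends holomorphically to $\C^*$.} Let $b_\gamma$ and $c_\gamma$ be the upper right and lower left entries of $\rho_\la(\gamma)$. By \eqref{descends},
$$\dot b_\gamma=-2\kappa\,b_\gamma,\qquad \dot c_\gamma=2\kappa\,c_\gamma .$$
So every product $b_\gamma c_{\gamma'}$ is independent of $t$, first for $\la\notin S$ and then for all $\la$ by continuity. By irreducibility we can choose $\gamma,\gamma'$ for which this product is not identically zero.

The zeros of $b_\gamma(t,\cdot)$ then lie in a discrete set which is independent of $t$. By Rouch\'e's theorem their multiplicities are also independent of $t$. It follows that $\kappa=-\dot b_\gamma/(2b_\gamma)$ extends holomorphically to $\C^*$. Formula \eqref{xi}, with $x=\kappa\diag(1,-1)$, now extends $\xi_\la$ holomorphically to all $\la\in\C^*$, and the extension descends to $\Sigma$ by continuity.

\smallskip
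\emph{Step 3: comparison of coefficients.} Fix $t$. Since $\dot A_\la=O(\la^{-1})$, Lemma \ref{le:estimate} shows that $\xi_\la$ has at most a simple pole at $0$. Using the reality condition from Step 1, we get
$$\xi_\la=\la^{-1}\xi_-+\xi_0+\la\,\xi_+,\qquad \xi_+=-\xi_-^*,\quad \xi_0=-\xi_0^* .$$
The coefficient of $\la^{-2}$ in \eqref{gauge} gives $[\Phi,\xi_-]=0$. As $\Phi$ is nilpotent and nowhere zero, $\xi_-=-\Phi(Y)$ for a smooth real vector field $Y$, and then $\xi_+=-\Psi(Y)$. Thus $\xi_\la=A_\la(Y)+\zeta$, where $\zeta:\Sigma\to\su$ is independent of $\la$.

By flatness, the Lie derivative of $A_\la$ is $\mathcal L_YA_\la=\nabla^\la(A_\la(Y))$. So \eqref{gauge} becomes
$$\dot A_\la-\mathcal L_YA_\la=d\zeta+[A_\la,\zeta].$$
Putting $\la=1$ shows that $\zeta$ is constant. The coefficients of $\la^{-1}$ and $\la$, divided by $-k$ and $-\bar k$ and added, then give $\dot\omega=\mathcal L_Y\omega+[\omega,\zeta]$. Since $\mathcal L_Y\omega=d(\omega(Y))+s[\omega,\omega(Y)]$, it follows from \eqref{variation} that $\eta_1=\eta-\omega(Y)$ satisfies
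$$d\eta_1+s[\omega,\eta_1]=[\omega,\zeta].$$
If $s=1$, this gives $\eta_1=\zeta+f^{-1}\zeta'f$ for a constant $\zeta'\in\su$. If $s=0$, it gives $\eta_1=[\tilde f,\zeta]+\zeta'$, where $\tilde f$ is a lift of $f$ to $\su$; since $\eta_1$ is single-valued, $\zeta$ commutes with the periods of $f$, and so with $\Lambda$. In both cases
\begin{equation}\label{killing}
\dot f=df(Y)+K\circ f
\end{equation}
for a Killing field $K$ of $N$.

\smallskip
\emph{Step 4: integration.} A Killing field of $N$ which is everywhere tangent to $f$ induces a Killing field on $\Sigma$, and this vanishes because $g\geq2$. The original field then vanishes along a surface, so it is zero. Hence the linear map $K\mapsto\langle K\circ f_t,\nu\rangle$ is injective for each $t$. It follows that $K$ and $Y$ in \eqref{killing} depend smoothly on $t$. Integrating them gives isometries $\Theta_t$ of $N$ and diffeomorphisms $\psi_t$ of $\Sigma$ with $f_t=\Theta_t\circ f_{t_0}\circ\psi_t$.
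\end{proof}

Combining these propositions gives our main result.

\begin{theorem}\label{th:rigid}
Let $G$ be of quadrilateral type, and let $f_t:\Sigma\to N$ be a smooth family of equivariant immersions with the same constant mean curvature and the same enclosed volume. Then the $f_t$ are all congruent.
\end{theorem}

\begin{proof}
The closed forms $\dot A_\la$ and $\pa_\la A_\la$ are $G$-invariant, and they are $\Omega$-orthogonal by Proposition \ref{pr:pairing}. If $\rho_\la$ is irreducible, then $\mathcal H_\la^G$ is symplectic of dimension at most two by Lemma \ref{le:dim}, so their classes are linearly dependent. By \S\ref{subsec:holonomy}, so are $\pa_t\chi$ and $\pa_\la\chi$. By Lemma \ref{le:estimate} and continuity, this holds at every $(t,\la)$. Proposition \ref{pr:slide} shows that $\chi_t$ is independent of $t$. Since $\Sigma/G$ has a cone point, Proposition \ref{pr:isospectral} completes the proof.
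\end{proof}

\begin{remark}\label{re:volume}
{\rm (i)} The volume hypothesis is automatic if all the $f_t$ have a common further symmetry which reverses the unit normal, for then the integral in \eqref{variation} vanishes.

{\rm (ii)} It is also automatic for $N=\R^3$, by \eqref{first} and Minkowski's formula $\Area=-3H\Vol$. However, we do not know whether $\R^3$ contains closed CMC surfaces of quadrilateral type.

{\rm (iii)} For any $G$ with a cone point, the proof shows that a non-trivial equivariant deformation fixing $H$ and $\Vol$ must have independent classes $[\dot A_\la]$ and $[\pa_\la A_\la]$ somewhere, and that these span an isotropic plane. Condition \eqref{quad} serves only to exclude such a plane.
\end{remark}

\section{Applications}

\subsection{The dimension of the moduli space}
To pass from paths to neighbourhoods, we describe the solutions near a given equivariant CMC immersion $f$. After reparametrization, every nearby equivariant immersion is the normal graph over $f$ of a small $G$-invariant function $u$. The map
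$$(u,H)\longmapsto(\text{mean curvature of the graph of }u)-H$$
is a real-analytic Fredholm map between the invariant parts of $C^{2,\alpha}(\Sigma)\times\R$ and $C^{0,\alpha}(\Sigma)$. By Lyapunov--Schmidt reduction, its zeros near $f$ form a closed analytic subset $\mathcal Z$ of a finite-dimensional analytic submanifold, on which $H$ and $\Vol$ are analytic functions. By elliptic regularity, smooth paths in $\mathcal Z$ give smooth families of immersions.

We also use the uniformization theorem \cite[Theorem 0.1]{BM}: \emph{a closed analytic subset of a real-analytic manifold is the image of a real-analytic manifold under a proper analytic map}. We say that $f$ is \emph{isolated} in a class of immersions if all members of that class which are sufficiently close to $f$ in the smooth topology are congruent to $f$.

\begin{theorem}\label{th:moduli}
Let $G$ be of quadrilateral type.
\begin{enumerate}
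\item[{\rm (i)}] A smooth family of pairwise non-congruent equivariant CMC immersions $\Sigma\to N$ has at most one parameter.
\item[{\rm (ii)}] Each equivariant CMC immersion is isolated among those with the same mean curvature and the same enclosed volume.
\item[{\rm (iii)}] There is a countable set $\mathcal E\subset\R$ such that each equivariant immersion with constant mean curvature $H\notin\mathcal E$ is isolated among all equivariant immersions with mean curvature $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) On the parameter manifold of any smooth family, \eqref{first} reads $d\Area=-2H\,d\Vol$. Differentiating gives
\begin{equation}\label{legendre}
dH\wedge d\Vol=0 .
\end{equation}
So the locally defined map $(H,\Vol)$ has rank at most one. Suppose that there are at least two parameters. On an open set where the rank is constant, the level sets of this map contain arcs. By Theorem \ref{th:rigid}, these arcs consist of congruent immersions.

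(ii) Let $\mathcal Z_0\subset\mathcal Z$ be the level set of $(H,\Vol)$ through $f$, and let $\pi:M_0\to\mathcal Z_0$ be a uniformization. By Theorem \ref{th:rigid}, the image of each component of $M_0$ consists of congruent immersions. The union of the components which do not meet $\pi^{-1}(f)$ is closed. By properness its image is closed, and so misses a neighbourhood of $f$ in $\mathcal Z_0$. Every immersion in this neighbourhood is congruent to $f$.

(iii) The space of smooth maps is second countable. So countably many of the sets $\mathcal Z$ cover all equivariant CMC immersions up to reparametrization. For each of them choose a uniformization $\pi:M\to\mathcal Z$, and let $\mathcal E$ be the union of the sets of critical values of the functions $H\circ\pi$. An analytic function has only countably many critical values, as one sees by uniformizing its critical set. Hence $\mathcal E$ is countable.

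Suppose that $f\in\mathcal Z$ has mean curvature $H_0\notin\mathcal E$. Then $M_0=(H\circ\pi)^{-1}(H_0)$ is a closed submanifold of $M$, and $\Vol\circ\pi$ is locally constant on it by \eqref{legendre}. The argument of (ii), applied to $\pi|_{M_0}$, shows that $f$ is isolated in $\{H=H_0\}\subset\mathcal Z$.
\end{proof}

\subsection{Minimal surfaces in the $3$-sphere}
A minimal surface in $S^3$ which contains a great circle is invariant under the half-turn about that circle \cite{La}. This half-turn reverses the unit normal, so it removes the need to prescribe the volume.

\begin{corollary}\label{co:swap}
Let $f:\Sigma\to S^3$ be a minimal immersion of quadrilateral type with a further symmetry $\tau$ which reverses the unit normal. Then $f$ is isolated among the minimal immersions equivariant under both $G$ and $\tau$.
\end{corollary}

\begin{proof}
A nearby immersion of this kind is the graph of a function $u$ with $u\circ\tau=-u$. The graphs of $tu$, $0\leq t\leq1$, are all $\tau$-equivariant. By \eqref{variation}, they enclose the same volume. Now apply Theorem \ref{th:moduli}(ii).
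\end{proof}

This applies to every closed immersed surface of genus at least two obtained by Lawson's reflection procedure from a minimal disc spanning a geodesic quadrilateral, whether or not that disc is stable.

Finally, we call an embedded surface in $S^3$ \emph{of quadrilateral type} if it is invariant under some finite subgroup of $\SO(4)$ which preserves its orientation and satisfies \eqref{quad}.

\begin{theorem}\label{th:finite}
For each $g\geq2$ and $v>0$ there are, up to congruence, only finitely many closed embedded minimal surfaces in $S^3$ of genus $g$ and quadrilateral type which bound a region of volume $v$. In particular, only finitely many closed embedded minimal surfaces of genus $g$ and quadrilateral type contain a great circle, up to congruence.
\end{theorem}

\begin{proof}
Suppose that $\Sigma_j$ is a sequence of pairwise non-congruent such surfaces, with groups $G_j$. Each $G_j$ acts faithfully and conformally on $\Sigma_j$, so $|G_j|\leq84(g-1)$. The subgroups of $\SO(4)$ of bounded order form finitely many conjugacy classes. After passing to a subsequence and applying isometries, we may therefore assume that all the $G_j$ equal one group $G$.

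By \cite{CS}, the closed embedded minimal surfaces of genus $g$ in $S^3$ form a compact set in the smooth topology. So a subsequence converges smoothly to an embedded minimal surface $\Sigma$ of genus $g$, which is $G$-invariant. For large $j$, the surface $\Sigma_j$ is the normal graph of an invariant function on $\Sigma$. In particular, the action of $G$ on $\Sigma$ is of quadrilateral type.

Along a further subsequence, the regions of volume $v$ converge to one side of $\Sigma$. Thus $\Sigma_j$ and $\Sigma$ enclose the same volume. By Theorem \ref{th:moduli}(ii), $\Sigma_j$ is congruent to $\Sigma$ for all large $j$, a contradiction.

If an embedded minimal surface contains a great circle, then the half-turn about that circle interchanges its two sides. Each side therefore has volume $\pi^2$, and the last assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

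\bibitem{Bo} A.~I.~Bobenko, \emph{All constant mean curvature tori in $\R^3$, $S^3$, $H^3$ in terms of theta-functions}, Math. Ann. \textbf{290} (1991), 209--245.

\bibitem{BHS} A.~I.~Bobenko, S.~Heller and N.~Schmitt, \emph{Constant mean curvature surfaces based on fundamental quadrilaterals}, arXiv:2102.03153.

\bibitem{CS} H.~I.~Choi and R.~Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.

\bibitem{CuSh} M.~Culler and P.~B.~Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem{EKT} N.~M.~Ercolani, H.~Kn\"orrer and E.~Trubowitz, \emph{Hyperelliptic curves that generate constant mean curvature tori in $\R^3$}, in: Integrable systems (Luminy, 1991), Progr. Math. \textbf{115}, Birkh\"auser, 1993, 81--114.

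\bibitem{Go} W.~M.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{HHS1} L.~Heller, S.~Heller and N.~Schmitt, \emph{Navigating the space of symmetric CMC surfaces}, J. Differential Geom. \textbf{110} (2018), 413--455.

\bibitem{HHS2} L.~Heller, S.~Heller and N.~Schmitt, \emph{Exploring the space of compact symmetric CMC surfaces}, arXiv:1503.07838.

\bibitem{HHT1} L.~Heller, S.~Heller and M.~Traizet, \emph{Complete families of embedded high genus CMC surfaces in the $3$-sphere} (with an appendix by S.~Charlton), arXiv:2108.10214.

\bibitem{HHT2} L.~Heller, S.~Heller and M.~Traizet, \emph{The enclosed volume for periodic constant mean curvature surfaces}, arXiv:2601.14935.

\bibitem{HP} L.~Heller and F.~Pedit, \emph{Towards a constrained Willmore conjecture}, arXiv:1705.03217.

\bibitem{He1} S.~Heller, \emph{Higher genus minimal surfaces in $S^3$ and stable bundles}, J. Reine Angew. Math. \textbf{685} (2013), 105--122.

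\bibitem{He2} S.~Heller, \emph{A spectral curve approach to Lawson symmetric CMC surfaces of genus $2$}, Math. Ann. \textbf{360} (2014), 607--652.

\bibitem{Hi1} N.~J.~Hitchin, \emph{Harmonic maps from a $2$-torus to the $3$-sphere}, J. Differential Geom. \textbf{31} (1990), 627--710.

\bibitem{Hi2} N.~J.~Hitchin, \emph{The Wess--Zumino term for a harmonic map}, J. Reine Angew. Math. \textbf{543} (2002), 83--101.

\bibitem{KW} N.~Kapouleas and D.~Wiygul, \emph{The index and nullity of the Lawson surfaces $\xi_{g,1}$}, Camb. J. Math. \textbf{8} (2020), 363--405.

\bibitem{KPS} H.~Karcher, U.~Pinkall and I.~Sterling, \emph{New minimal surfaces in $S^3$}, J. Differential Geom. \textbf{28} (1988), 169--185.

\bibitem{KSS} M.~Kilian, M.~U.~Schmidt and N.~Schmitt, \emph{Flows of constant mean curvature tori in the $3$-sphere: the equivariant case}, J. Reine Angew. Math. \textbf{707} (2015), 45--86.

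\bibitem{La} H.~B.~Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970), 335--374.

\bibitem{Ma} H.~Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. \textbf{53} (1986), 307--314.

\bibitem{PS} U.~Pinkall and I.~Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. \textbf{130} (1989), 407--451.

\bibitem{Sc} S.~Schulz, \emph{Nilpotent Higgs bundles and families of flat connections}, arXiv preprint (2022).

\end{thebibliography}

\end{document}
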